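\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{rema*}{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Tripods and the growth of normal subgroups\\ in groups with a strongly contracting element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By counting pairs of elements in a common coset, we give a short and self-contained proof of Coulon's lower bounds for the growth rate of a normal subgroup in a group acting with a strongly contracting element.
\end{abstract}

\noindent{\footnotesize\textbf{Primary MSC Classification.} 20F65, 20F67, 20F69.}

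\tableofcontents

\section{Introduction}

Fix a proper geodesic metric space $(X,d)$, a base point $o\in X$, and a group $G$ acting on $X$ by isometries. We write $|g|=d(o,go)$. The action is assumed to be proper, so that for each $\ell$ only finitely many elements satisfy $|g|\le\ell$. The size of a subgroup $H$ of $G$ is recorded by its \emph{Poincar\'e series} and its \emph{exponential growth rate},
\[
\cP_H(s)=\sum_{h\in H}e^{-s|h|},
\qquad
\omega_H=\limsup_{\ell\to\infty}\frac1\ell\ln\#\{h\in H:|h|\le\ell\}.
\]
The series is finite for $s>\omega_H$ and infinite for $s<\omega_H$. One calls the action of $G$ \emph{divergent} when $\omega_G$ is finite and $\cP_G(\omega_G)=\infty$.

If $N$ is a normal subgroup, then $Q=G/N$ acts on $X/N$, and a coset $q$ moves the image of $o$ by $|q|=\min_{g\in q}|g|$. The same formulas define $\cP_Q$ and $\omega_Q$. Growth rates and divergence are independent of the base point.

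\paragraph{Contracting elements.}
Direct products show that an infinite normal subgroup can grow much more slowly than the ambient group. A small amount of negative curvature rules this out. It is enough that $G$ contain one (strongly) \emph{contracting} element, meaning an element with a quasi-geodesic orbit onto which distant geodesics have uniformly small projections (Definition~\ref{def:contracting}). Loxodromic isometries of hyperbolic spaces, rank one isometries of proper CAT(0) spaces, and pseudo-Anosov classes acting on Teichm\"uller space are examples.

\paragraph{Main result.}
Our purpose is to give an elementary proof of the following theorem of Coulon \cite[Theorem~1.1]{Cou}.

\begin{theo}[see Corollaries~\ref{cor:first} and~\ref{cor:strict}]
\label{thm:main}
Suppose that $G$ acts properly by isometries on a proper geodesic space $X$ and has a contracting element. Every infinite normal subgroup $N$ of $G$ satisfies
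\begin{equation}
\label{eq:first}
\omega_N+\tfrac12\,\omega_{G/N}\ge\omega_G.
\end{equation}
If moreover the action is divergent and $G$ is not virtually cyclic, then
\begin{equation}
\label{eq:strict}
\omega_N>\tfrac12\,\omega_G.
\end{equation}
\end{theo}

\begin{rema*}
Inequality~\eqref{eq:strict} is the harder one. It goes back to Grigorchuk for free groups \cite{Gri}. For negatively curved spaces see Roblin \cite{Rob}, Jaerisch \cite{Jae} and Matsuzaki--Yabuki--Jaerisch \cite{MYJ}.

We know of two earlier proofs in the generality above, both based on conformal densities. Coulon's uses the horoboundary, a shadow lemma, a Borel--Cantelli argument giving full measure to a limit set, a Vitali covering lemma, and ergodicity. Yang's independent proof \cite[Theorem~9.1]{Y22} splits according to whether $N$ is divergent, and applies Patterson--Sullivan theory to $N$ when it is.

The closest argument without measures is due to Arzhantseva and Cashen \cite{AC}. They embed in $N$ a tree of copies of a carefully pruned conjugacy class. This uses the projection axioms of Bestvina, Bromberg, Fujiwara and Sisto, and it requires purely exponential growth, a stronger hypothesis than divergence.
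\end{rema*}

\begin{rema*}
Inequality~\eqref{eq:first} was found by Jaerisch and Matsuzaki for free groups \cite{JM}. Choi, Gekhtman, Yang and Zheng extended Coulon's version to confined subgroups \cite{CGYZ}. Ding and Yang recently proved it for word metrics on acylindrically hyperbolic groups, by inserting connecting elements and counting \cite{DY1}; our proof of~\eqref{eq:first} is of the same kind. In their setting they deduce~\eqref{eq:strict} by proving growth tightness, $\omega_{G/N}<\omega_G$ \cite{DY2}. Such a gap is neither assumed nor used here.
\end{rema*}

\paragraph{Strategy.}
We work with the fibre product of $G$ over $G/N$ and its Poincar\'e series,
\begin{equation}
\label{eq:Z}
\Pi=\{(g_1,g_2)\in G\times G: g_1N=g_2N\},
\qquad
\cZ(s)=\sum_{(g_1,g_2)\in\Pi}e^{-s(|g_1|+|g_2|)}.
\end{equation}
Only one geometric fact is needed. Any three points of $X$ can be moved, each by an element of a fixed finite subset of $N$, so as to become the ends of a coarse tripod centred at $o$ (Proposition~\ref{prop:tripod}). We use it to remove the cancellation from the two maps
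\[
\begin{array}{ccc}
\Pi&\to&N\\
(g_1,g_2)&\mapsto&g_1^{-1}g_2
\end{array}
\qquad\text{and}\qquad
\begin{array}{ccc}
G\times\Pi&\to&\Pi\\
(g_0,g_1,g_2)&\mapsto&(g_0^{-1}g_1,\,g_0^{-1}g_2).
\end{array}
\]
After this correction, the fibres of the first map grow at most linearly. Hence $\cZ(s)$ is finite for $s>\omega_N$, and~\eqref{eq:first} follows from the Cauchy--Schwarz inequality. The fibres of the second map become \emph{bounded}, because the ends of a tripod determine its centre. This gives
\[
\cP_G(2s)\,\cZ(s)\le Ce^{Cs}\,\cZ(s).
\]
Cancelling $\cZ(s)$ and letting $s$ decrease to $\omega_N$, we find that $\cP_G(2\omega_N)$ is finite, which proves~\eqref{eq:strict}.

\begin{rema*}
The finiteness of $\cZ(s)$ and the Cauchy--Schwarz step are Coulon's, who derives the former from the shadow lemma. To our knowledge the use of the second map is new. It is modelled on the criterion of Dal'bo, Otal and Peign\'e \cite{DOP}, by which a divergent subgroup with a smaller limit set has a smaller growth rate. Here the subgroup is the diagonal copy of $G$ in $\Pi$.

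Sections~\ref{sec:geometry} and~\ref{sec:counting} contain the whole proof and rely on no cited result. Section~\ref{sec:more} is not needed for Theorem~\ref{thm:main}; it recovers the theorem of \cite{Cou} on amenable quotients by the same method. We do not treat the results of \cite{Cou} on commensurated subgroups or on conformal densities themselves.
\end{rema*}

\section{Contracting elements and tripods}
\label{sec:geometry}

\paragraph{Notations.}
For $Y\subset X$, let $\cN_r(Y)$ be the set of points at distance at most $r$ from $Y$. A \emph{projection} of $x$ on $Y$ is a point of $Y$ nearest to $x$. We write $\pi_Y(Z)$ for the set of all projections of points of $Z$. Geodesics are parametrized by arc length, starting at time $0$.

\begin{defi}
\label{def:contracting}
Given $\alpha>0$, a closed set $Y\subset X$ is \emph{$\alpha$-contracting} if $\pi_Y(\gamma)$ has diameter at most $\alpha$ whenever $\gamma$ is a geodesic with $d(\gamma,Y)\ge\alpha$. An element $a\in G$ is \emph{contracting} if, for some $y\in X$, the map $n\mapsto a^ny$ is a quasi-isometric embedding of $\mathbb Z$ whose image is $\alpha$-contracting for some $\alpha$.
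\end{defi}

We fix a contracting element $a$ and choose the base point so that $A=\gen a o$ is $\alpha$-contracting. The translates of $A$ by $G$ are then $\alpha$-contracting as well.

\paragraph{The axis.}
The three lemmas below are well known; see for instance \cite{ACT,Y19}. We prove them to keep the argument self-contained.

\begin{lemm}
\label{lem:basic}
Let $\gamma$ be a geodesic from $x$ to $y$.
\begin{enumerate}
\item[(i)] If $x$ and $y$ have projections $p$ and $q$ on $A$ with $d(p,q)>\alpha$, then $\gamma$ passes within $2\alpha$ of both $p$ and $q$.
\item[(ii)] If $x,y\in\cN_r(A)$ with $r\ge\alpha$, then $\gamma\subset\cN_{3r}(A)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) By contraction, $\gamma$ meets $\cN_\alpha(A)$. Let $z$ be its first point in this set. If $z=x$, then $d(p,z)\le\alpha$. Otherwise the part of $\gamma$ from $x$ to $z$ is at distance $\alpha$ from $A$. Thus $p$ is within $\alpha$ of a projection of $z$, and $d(p,z)\le2\alpha$. The case of $q$ is symmetric.

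(ii) A point of $\gamma$ outside $\cN_r(A)$ lies on a subsegment that stays at distance at least $r$ from $A$ and has both ends in $\cN_r(A)$. By contraction this subsegment has length at most $2r+\alpha\le3r$. The point is therefore within $r+3r/2$ of $A$.
\end{proof}

Let $E$ be the commensurator of $\gen a$, that is, the subgroup of all $u\in G$ such that $u\gen a u^{-1}\cap\gen a\neq\{1\}$.

\begin{lemm}
\label{lem:E}
If $E$ contains an infinite normal subgroup $N$ of $G$, then $G$ is virtually cyclic.
\end{lemm}

\begin{proof}
We first show that $\gen a$ has finite index in $E$. Given $u\in E$, write $a^ku=ua^l$ with $k>0$ so large that $|a^k|>\alpha$. If $p$ is a projection of $uo$ on $A$, then $a^kp$ is a projection of $ua^lo$, and $d(p,a^kp)=|a^k|$. By Lemma~\ref{lem:basic}, a geodesic from $uo$ to $ua^lo$ passes within $2\alpha$ of $p$ and stays in $\cN_{3\alpha}(uA)$. Hence $|a^{-i}ua^j|\le5\alpha$ for some $i,j\in\mathbb Z$. By properness, $E$ consists of finitely many double cosets $\gen a u\gen a$. Each of them is a finite union of left cosets of $\gen a$, since $a^ku\gen a=u\gen a$. So the index is finite.

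It follows that $N\cap\gen a$ has finite index in $N$. By normality, so does $N\cap g\gen a g^{-1}$ for every $g\in G$. As $N$ is infinite, these two subgroups meet nontrivially, and $g\in E$. Thus $G=E$ is virtually cyclic.
\end{proof}

The third lemma is a form of Behrstock's inequality \cite{Beh}.

\begin{lemm}
\label{lem:dichotomy}
For every $h\in G\setminus E$ there is $R\ge0$ such that each $x\in X$ satisfies $\pi_A(x)\subset\cN_R(o)$ or $\pi_A(hx)\subset\cN_R(o)$.
\end{lemm}

\begin{proof}
Put $r=2\alpha+|h|$ and $I=\cN_{3r}(A)\cap\cN_{3r}(h^{-1}A)$. Since $h\notin E$, the elements $a^{-j}ha^i$, for $(i,j)\in\mathbb Z^2$, are pairwise distinct. By properness, only finitely many pairs satisfy $d(a^io,h^{-1}a^jo)\le6r$. Hence $I$ lies in the open ball of some radius $T$ about $o$. Set $R=T+2r$.

Consider a geodesic $\sigma$ that starts within $|h|$ of $o$, and whose endpoint has a projection $p$ on $A$ with $d(o,p)>R$. We claim that $\sigma(T)$ is defined and lies in $\cN_{3r}(A)$. Indeed, any projection of $\sigma(0)$ is within $2|h|$ of $o$, hence more than $\alpha$ away from $p$. By Lemma~\ref{lem:basic}(i), some point $\sigma(t)$ is within $2\alpha$ of $p$. Then $t\ge R-r\ge T$, and both $\sigma(0)$ and $\sigma(t)$ lie in $\cN_r(A)$. The claim follows from Lemma~\ref{lem:basic}(ii).

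Suppose that the lemma fails for $x$, and let $\gamma$ be a geodesic from $o$ to $x$. The claim applies to both $\gamma$ and $h\gamma$. It gives $\gamma(T)\in I$, contrary to the choice of $T$.
\end{proof}

\paragraph{Tripods.}
The next statement is a three-point variant of Yang's extension lemma \cite{Y19}, with the connecting elements taken in $N$.

\begin{prop}
\label{prop:tripod}
Suppose that $G$ is not virtually cyclic, and let $N$ be an infinite normal subgroup. There are a finite set $F\subset N$ and a number $D$ with the following property. For any $x_0,x_1,x_2\in X$ one can find $f_0,f_1,f_2\in F$ such that, whenever $i\ne j$, every geodesic from $f_ix_i$ to $f_jx_j$ passes within $D$ of $o$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:E} provides $h\in N\setminus E$. Let $R$ be as in Lemma~\ref{lem:dichotomy}. Choose $b_0,b_1,b_2\in\gen a$ with $d(b_io,b_jo)>2R+\alpha$ for $i\ne j$, and set
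\[
F=\{1,\ b_0hb_0^{-1},\ b_1hb_1^{-1},\ b_2hb_2^{-1}\},
\qquad
D=2\alpha+R+\max_i|b_i|.
\]
Apply Lemma~\ref{lem:dichotomy} to $b_i^{-1}x_i$ and translate by $b_i$, which preserves $A$. We obtain $f_i\in\{1,b_ihb_i^{-1}\}$ such that $f_ix_i$ has a projection $p_i$ on $A$ within $R$ of $b_io$. For $i\neq j$ we have $d(p_i,p_j)>\alpha$. By Lemma~\ref{lem:basic}(i), every geodesic from $f_ix_i$ to $f_jx_j$ passes within $2\alpha$ of $p_i$, hence within $D$ of $o$.
\end{proof}

\section{Counting pairs in a coset}
\label{sec:counting}

Let $N$ be an infinite normal subgroup of $G$ and let $Q=G/N$. If $G$ is virtually cyclic, then $\gen a$ has finite index, so $\omega_G=0$ and~\eqref{eq:first} holds. If $\omega_N=\infty$, then~\eqref{eq:first} is trivial and the action is not divergent. We may therefore assume in this section that $G$ is not virtually cyclic and that $\omega_N$ is finite.

Take $F$ and $D$ from Proposition~\ref{prop:tripod}. Enlarge $D$ so that $D\ge1$ and $|f|\le D$ for all $f\in F$. With $M=\#\{g\in G:|g|\le8D\}$, the triangle inequality gives
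\begin{equation}
\label{eq:M}
\#\{u\in G: d(z,uo)\le4D\}\le M\qquad\text{for every }z\in X.
\end{equation}
For each $w\in G$ fix a geodesic $\gamma_w$ from $o$ to $wo$. The set $\Pi$ and the series $\cZ$ are those of~\eqref{eq:Z}.

\subsection{The first inequality}

\begin{prop}
\label{prop:finite}
If $s>\omega_N$, then $\cZ(s)<\infty$.
\end{prop}

\begin{proof}
For each $(g_1,g_2)\in\Pi$, choose $f_1,f_2\in F$ by applying Proposition~\ref{prop:tripod} with $x_1=g_1o$, $x_2=g_2o$ and any $x_0$. Put
\[
u=(f_1g_1)^{-1},\qquad w=uf_2g_2.
\]
Then $w\in N$ and $|w|\le|g_1|+|g_2|+2D$. The geodesic $u^{-1}\gamma_w$ joins $f_1g_1o$ to $f_2g_2o$, so $uo$ lies within $D$ of $\gamma_w$.

We count the pairs that produce a given $w$. The geodesic $\gamma_w$ is covered by at most $1+|w|$ balls of radius $1$. By~\eqref{eq:M}, there are at most $M(1+|w|)$ possibilities for $u$. Since $w$, $u$, $f_1$ and $f_2$ determine $(g_1,g_2)$, we get
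\[
\cZ(s)\le M(\#F)^2e^{2sD}\sum_{w\in N}(1+|w|)\,e^{-s|w|}.
\]
For $\omega_N<s'<s$, the last sum is at most a constant times $\cP_N(s')$, which is finite.
\end{proof}

\begin{coro}
\label{cor:first}
We have $\omega_N+\frac12\omega_Q\ge\omega_G$.
\end{coro}

\begin{proof}
We conclude as in \cite{Cou}. For $q\in Q$ let $\phi_s(q)=\sum_{g\in q}e^{-s|g|}$, so that $\cZ(s)=\sum_q\phi_s(q)^2$. Take $s>\omega_N$ and $t>\omega_Q$. Since $|q|\le|g|$ for $g\in q$, the Cauchy--Schwarz inequality gives
\[
\cP_G(s+t/2)\le\sum_{q\in Q}\phi_s(q)\,e^{-t|q|/2}\le\cZ(s)^{1/2}\,\cP_Q(t)^{1/2}<\infty.
\]
Thus $s+t/2\ge\omega_G$ for all such $s$ and $t$.
\end{proof}

\subsection{The strict inequality}

\begin{prop}
\label{prop:absorb}
For every $s>\omega_N$,
\[
\cP_G(2s)\,\cZ(s)\le M(\#F)^3e^{4sD}\,\cZ(s).
\]
\end{prop}

\begin{proof}
For each $g_0\in G$ and $(g_1,g_2)\in\Pi$, choose $f_0,f_1,f_2\in F$ by applying Proposition~\ref{prop:tripod} with $x_i=g_io$. Put
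\[
u=(f_0g_0)^{-1},\qquad w_i=uf_ig_i\quad(i=0,1,2),
\]
so that $w_0=1$. As $f_ig_iN=g_iN$, the pair $(w_1,w_2)$ belongs to $\Pi$. Moreover
\begin{equation}
\label{eq:length}
|w_1|+|w_2|\le2|g_0|+|g_1|+|g_2|+4D.
\end{equation}

We claim that $uo$ lies within $4D$ of a point depending only on $(w_1,w_2)$. By construction, for $i\ne j$ every geodesic from $w_io$ to $w_jo$ passes within $D$ of $uo$. Writing $\ell_i=d(uo,w_io)$, we deduce that
\[
\ell_i+\ell_j-2D\le d(w_io,w_jo)\le\ell_i+\ell_j .
\]
Hence the Gromov product
\[
t=\tfrac12\bigl(|w_1|+|w_2|-d(w_1o,w_2o)\bigr)\in[0,|w_1|]
\]
differs from $\ell_0$ by at most $2D$. On the other hand, $uo$ is within $D$ of some point $\gamma_{w_1}(t')$, and then $t'$ differs from $\ell_0$ by at most $D$. So $uo$ is within $4D$ of $\gamma_{w_1}(t)$, which proves the claim.

By~\eqref{eq:M}, a given pair $(w_1,w_2)$ leaves at most $M$ possibilities for $u$. Since $g_i=f_i^{-1}u^{-1}w_i$, this pair comes from at most $M(\#F)^3$ triples $(g_0,g_1,g_2)$. Together with~\eqref{eq:length}, this yields
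\[
\sum_{g_0\in G}\ \sum_{(g_1,g_2)\in\Pi}e^{-s(2|g_0|+|g_1|+|g_2|)}
\le M(\#F)^3e^{4sD}\sum_{(w_1,w_2)\in\Pi}e^{-s(|w_1|+|w_2|)},
\]
which is the required inequality.
\end{proof}

\begin{coro}
\label{cor:strict}
The series $\cP_G$ converges at $2\omega_N$. In particular, $\omega_N>\frac12\omega_G$ if the action of $G$ is divergent.
\end{coro}

\begin{proof}
Let $s>\omega_N$. We have $1\le\cZ(s)<\infty$ by Proposition~\ref{prop:finite}, so we may divide by $\cZ(s)$ in Proposition~\ref{prop:absorb}. Letting $s$ decrease to $\omega_N$, we obtain by monotone convergence
\[
\cP_G(2\omega_N)\le M(\#F)^3e^{4\omega_ND}<\infty.
\]
For a divergent action $\cP_G$ is infinite on all of $[0,\omega_G]$. Therefore $2\omega_N>\omega_G$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further applications}
\label{sec:more}

\paragraph{Amenable quotients.}
The following is \cite[Theorem~1.2]{Cou}, which extends a theorem of Roblin \cite{Rob}. Like these authors we average with an invariant mean, but we apply it to ratios of the sums $\phi_s$ instead of to densities.

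\begin{prop}
Suppose that $G$ has a contracting element, and let $N$ be a normal subgroup with amenable quotient $Q$. Then $\omega_N=\omega_G$.
\end{prop}

\begin{proof}
We may assume that $G$ is not virtually cyclic and that $\omega_N$ is finite. Let us check that $G$ is not amenable. Take $h$, $R$ and $b_0,b_1,b_2$ as in the proof of Proposition~\ref{prop:tripod}, with $G$ itself as the normal subgroup. The set $W=\{g\in G:\pi_A(go)\subset\cN_R(o)\}$ satisfies $W\cup h^{-1}W=G$, so an invariant mean would give it mass at least $1/2$. This is impossible, since the three translates $b_iW$ are pairwise disjoint. Hence $N$ is infinite and the notation of Section~\ref{sec:counting} applies.

Fix $s>\omega_N$, so that $0<\phi_s<\infty$ on $Q$. Let $n\in\mathbb N$, $S=\{g\in G:n\le|g|<n+1\}$ and $q\in Q$. For $g_1\in S$ and $g_2\in g_1q$, define $f_1$, $f_2$, $u$ and $w$ as in the proof of Proposition~\ref{prop:finite}. This time $w\in q$ and $|w|\le n+|g_2|+3D$. The point $uo$ is within $D$ of $\gamma_w$, and $|u|$ differs from $n$ by at most $2D$. So $uo$ is within $4D$ of $\gamma_w(\min\{n,|w|\})$. By~\eqref{eq:M}, each $w$ comes from at most $M(\#F)^2$ pairs $(g_1,g_2)$. Consequently the functions $\rho_g(q)=\phi_s(gq)/\phi_s(q)$ satisfy
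\[
\sum_{g\in S}\rho_g(q)\le M(\#F)^2e^{s(n+3D)}\qquad\text{for all }q\in Q.
\]
In particular they are bounded. Let $m$ be a left invariant mean on $Q$. Since $\rho_{g^{-1}}(gq)=1/\rho_g(q)$, we have
\[
m(\rho_g)+m(\rho_{g^{-1}})=m(\rho_g+1/\rho_g)\ge2.
\]
Summing over the symmetric set $S$ gives $\#S\le M(\#F)^2e^{s(n+3D)}$. This holds for all $n$, so $\omega_G\le s$. Thus $\omega_G\le\omega_N$, and the reverse inequality is clear.
\end{proof}

\paragraph{Confined subgroups.}
Section~\ref{sec:counting} uses normality only to obtain elements $f_i$ as in Proposition~\ref{prop:tripod} with $f_ig_iN=g_iN$. Let $H$ be any subgroup of $G$ whose conjugates all meet a fixed finite set $P\subset G\setminus E$. In the proof of Proposition~\ref{prop:tripod}, take $R$ valid for every element of $P$, and set $F=\{1\}\cup\bigcup_ib_iPb_i^{-1}$. For the point $x_i=g_io$, use an element $h\in P\cap b_i^{-1}g_iHg_i^{-1}b_i$. Then $f_ig_iH=g_iH$, and the proofs of Section~\ref{sec:counting} apply unchanged to the left cosets of $H$. In particular $\omega_H>\frac12\omega_G$ whenever the action of $G$ is divergent. This may be compared with \cite{CGYZ}, where the strict inequality is proved for a broader class of confined subgroups, assuming purely exponential growth.

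\end{document}
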